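# Crowdsourcing with Endogenous Entry: A Single-Crossing Proof

Claude

*Autonomous unpublished manuscript*

**Abstract**

Ghosh and McAfee studied rank-order contests in which agents choose both whether to participate and what quality to produce. Their main theorems concern log-concave costs and a fixed expected payout: winner-take-all maximizes the expected best quality among monotone nonnegative contests, and a small tax on entry improves on winner-take-all. We give a short, self-contained proof of both. Instead of differentiating the equilibrium with respect to the prizes, we compare two equilibria directly. Their distribution functions cross once, the budget constraint fixes the sign of a weighted area between them, and a tangent to $y^n$ completes the argument. The proof also shows that winner-take-all is the unique nonnegative optimum, and that every positive tax up to $c(0)/\ln(A/c(0))$ is a strict improvement, where $A$ is the original prize and $c(0)$ is the cost of entry.

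## 1 Introduction

The sponsor of a crowdsourcing contest often uses only the best submission, and cannot compel anyone to submit. Even a poor submission takes some work, so the prizes determine how many agents take part as well as how hard they try. Rewarding the lower ranks attracts entrants, while concentrating the money on the winner makes each entrant compete harder. Which use of the budget yields the better winning submission?

Ghosh and McAfee [6] answered this question for identical agents whose cost $c(q)$ of producing quality $q$ has $c'/c$ nonincreasing. If prizes must be nonnegative, the whole budget should go to the winner. If entrants can be charged, a small fee used to enlarge the first prize does better still.

Their proof differentiates the objective with respect to one prize, adjusting the first prize to preserve the expected payout. This adjustment is delicate, because a change in the prizes changes the entry probability, and hence which prizes get paid. They control it using an incomplete beta identity and an inequality for binomial tails. They then sign the derivative by a likelihood-ratio comparison, treating partial and full participation separately.

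**Our contributions.** We prove the two main theorems of [6] without any of these steps. The simplification comes from writing the budget as what the agents spend plus what they keep. In this form it is *linear* in the equilibrium distribution and the equilibrium payoff, whatever the entry probability (§3). One single-crossing lemma then reduces the optimality of winner-take-all to a line of inequalities, and the same line with one extra term handles taxation (§5). Both conclusions come out stronger than in [6]: the optimum is unique, and the local statement about taxes becomes an explicit range.

To keep the argument self-contained, we rederive the equilibrium in §3. The result of [6] on attention rewards follows at once (§4). Theorems 4.1, 5.1 and 5.2 carry the same numbers as their counterparts in [6]. We do not revisit the supplementary results of [6] on average quality.

**Related work.** The model and its equilibrium are from [6], and our derivation of the equilibrium uses standard all-pay auction reasoning [1, 2]. We know of no proof of the two main theorems in their full generality other than the one in [6]. Fu, Jiao and Lu [5] also study costly entry, with total effort as the objective.

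Single crossing is an established tool for contests without entry costs; see Fang, Noe and Strack [4] and Nutz and Zhang [9]. The latter is closest to our method. Its risk-taking contest has the same equilibrium equation as ours, with a cost proportional to $q$ or to $e^{\kappa q}-1$. Nutz and Zhang show that Lorenz-ordered prize vectors give distributions that cross once, and they compare expected utilities by freezing a monotone ratio at the crossing point. We use both ideas; the second is classical [3, 8]. They also prove that winner-take-all uniquely maximizes the best performance in their model [9, Theorem 3.8], by arguments that depend on the sign of $\kappa$. Golrezaei, Hajiaghayi and Shin [7] use Schur convexity to prove winner-take-all optimal for a related objective under power costs. What we add is the combination of single crossing with the linear form of the budget and a tangent-line bound, which covers costly entry, negative prizes and all log-concave costs together.

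## 2 Model

There are $n\ge2$ agents. Each either stays out, for a payoff of zero, or enters with a quality $q\ge0$ and pays $c(q)$. The cost $c$ is nonnegative, strictly increasing, continuously differentiable and unbounded.[^1] We write $c_0=c(0)$ for the cost of entry, which may be zero.

[^1]: Unboundedness serves only to make the equilibrium of §3 exist for every contest. For bounded $c$, our comparisons hold unchanged between contests with $a_1-r_a<\sup c$, in the notation of §3. The construction in [6] needs the same condition.

**Mechanism.** A *contest* is a monotone prize vector $a=(a_1,\dots,a_n)$, meaning that $a_1\ge\dots\ge a_n$ and $a_1>a_n$. Entrants are ranked by quality, with ties broken uniformly at random, and the entrant of rank $i$ receives $a_i$. Prizes for unfilled ranks are not paid. The contest is *nonnegative* if $a_n\ge0$. As in [6], we assume $a_1>c_0$, since otherwise nobody enters and nothing is paid.

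**Solution concept.** We consider symmetric Nash equilibria $(p,G)$, in which each agent independently enters with probability $p$ and then draws a quality from $G$. It is convenient to work with
$$F(q)=1-p+pG(q),$$
the probability that a given agent does not submit a quality above $q$.

Let $B(a)$ be the expected total payout in equilibrium, and let $Q(a)$ be the expected best quality, counted as zero when nobody enters. Integrals without limits are over $q\in[0,\infty)$.

## 3 Equilibrium Analysis

An entrant who beats each rival independently with probability $y$ has expected prize
$$u_a(y)=\sum_{i=1}^n a_i\binom{n-1}{i-1}(1-y)^{i-1}y^{n-i}.$$
This function increases strictly from $a_n$ to $a_1$ on $[0,1]$. To see this, rank $y$ against $n-1$ independent uniform variables. Raising $y$ never worsens its rank, and with positive probability moves it from last to first.

Define
$$r_a=\max\{a_n-c_0,\,0\},\qquad v_a=u_a-r_a .$$
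Then $v_a(0)=a_n-r_a=\min\{a_n,c_0\}$ and $v_a(1)>c_0$.

**Theorem 3.1.** *Every contest $a$ has a unique symmetric equilibrium. Each agent's expected payoff is $r_a$, the entry probability is $1-F_a(0)>0$, and $F_a$ is the continuous function determined by*
$$v_a(F_a(q))\le c(q),\quad\text{with equality whenever }F_a(q)<1. \tag{1}$$

*Proof.* We drop the subscript $a$. Condition (1) says that $F(q)=v^{-1}(\min\{c(q),v(1)\})$. This function is continuous and nondecreasing, has $F(0)<1$, and eventually equals 1. It therefore defines a strategy with $p=1-F(0)$ and atomless $G$. Against this strategy, quality $q$ earns $r+v(F(q))-c(q)\le r$, with equality on the support of $G$. Staying out earns $0\le r$, and is never chosen if $r>0$, since then $v(0)=c_0$ and $F(0)=0$. So the strategy is an equilibrium.

Conversely, take a symmetric equilibrium with payoff $w\ge0$. We have $p>0$ because $a_1>c_0$. Also $G$ has no atom. At an atom all $n$ agents tie with positive probability, so an arbitrarily small increase in quality would raise the expected prize by an amount bounded away from zero. Hence $u(F(q))-c(q)$ is continuous, is at most $w$, and equals $w$ on the support of $G$.

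If $F(q)<1$, the largest $q'$ with $F(q')=F(q)$ lies in that support, so
$$w=u(F(q))-c(q')\le u(F(q))-c(q)\le w.$$
This gives (1) once we know that $w=r$. Entering with quality 0 shows $w\ge a_n-c_0$. If $w>0$, everyone enters, so $F(0)=0$ and $w=a_n-c_0$. Thus $w=r$. ∎

We record three consequences.

**Corollary 3.1.** *Let $a$ and $b$ be contests.*

1. *If $v_a(y)\le v_b(y)$ at $y=F_a(q)$, then $F_a(q)\ge F_b(q)$.*
2. *$Q(a)=\int(1-F_a^n)$.*
3. *The expected payout satisfies*
$$\frac{B(a)}n=r_a+c_0\,(1-F_a(0))+\int c'\,(1-F_a). \tag{2}$$

*Proof.* The first claim is trivial if $y=1$. Otherwise (1) gives $v_b(F_b(q))\le c(q)=v_a(y)\le v_b(y)$, and $v_b$ is strictly increasing.

The second holds because the best quality exceeds $q$ with probability $1-F_a(q)^n$.

For the third, an agent's expected prize is her payoff $r_a$ plus her expected cost. She pays $c_0$ with probability $1-F_a(0)$, and pays the increment $c'(q)\,dq$ with probability $1-F_a(q)$. ∎

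## 4 Attention Rewards

When prizes consist of viewers' attention, each rank has its own cap and there is no common budget. Equilibria can then be compared pointwise.

**Theorem 4.1.** *Let $A_1\ge\dots\ge A_n\ge0$ with $A_1>c_0$, and let $b=(A_1,\dots,A_{n-1},\min\{A_n,c_0\})$. Then $F_b\le F_a$ for every contest $a$ with $a_i\le A_i$ for all $i$. Among these contests, $b$ therefore maximizes the expectation of every increasing function of the qualities.*

*Proof.* We have $r_b=0$, and $a_i-r_a\le b_i$ for all $i$; for $i=n$ this reads $\min\{a_n,c_0\}\le\min\{A_n,c_0\}$. Hence $v_a\le v_b$, and part 1 of Corollary 3.1 applies. ∎

## 5 Redistributing a Fixed Payout

We now compare contests with the same expected payout. The following lemma describes what happens when one of them is more generous to the losers. It does not require log-concavity.

**Lemma 5.1.** *Let $a\ne b$ be contests with $B(a)=B(b)$, $r_a\ge r_b$, and $a_i-r_a\ge b_i-r_b$ for all $i\ge2$. Put $D=F_a-F_b$. There is a point $t\ge0$ such that*

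1. *$D\le0$ on $[0,t)$ and $D\ge0$ on $[t,\infty)$;*
2. *$F_b(t)<1$, and $D(q)=0$ whenever $F_b(q)=1$;*
3. *$\int c'D=r_a-r_b-c_0D(0)\ge0$.*

*Proof.* The function
$$\frac{v_a(y)-v_b(y)}{y^{n-1}}=\sum_{i=1}^n\big[(a_i-r_a)-(b_i-r_b)\big]\binom{n-1}{i-1}\Big(\frac{1-y}{y}\Big)^{i-1} \tag{3}$$
is nonincreasing on $(0,1]$, since its first term is constant and the other coefficients are nonnegative. Suppose that $D(s)>0$, and let $y=F_a(s)$. Then $F_b(s)<y\le1$, so (1) gives
$$v_a(y)\le c(s)=v_b(F_b(s))<v_b(y).$$
By (3), $v_a<v_b$ on all of $[y,1]$. Part 1 of Corollary 3.1 now gives $D\ge0$ on $[s,\infty)$.

Next we show that such an $s$ exists. Subtracting the two instances of (2) gives
$$c_0D(0)+\int c'D=r_a-r_b\ge0. \tag{4}$$
If $D$ were nowhere positive, (4) would force $D\equiv0$ and $r_a=r_b$. By (1), $v_a$ and $v_b$ would then agree on the interval $[F_a(0),1)$. All coefficients in (3) would vanish, contradicting $a\ne b$.

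Let $t=\inf\{s:D(s)>0\}$. Part 1 follows from the first paragraph and continuity. Since $D(s)>0$ implies $F_b(s)<1$, we have $F_b(t)<1$. So if $F_b(q)=1$, then $q>t$ and $1\ge F_a(q)\ge F_b(q)=1$, which proves part 2. The inequality in part 3 is immediate if $t=0$, and otherwise follows from (4) and $D(0)\le0$. ∎

From now on, suppose that $c'/c$ is nonincreasing on $(0,\infty)$. Then $c'>0$ there, since a zero of $c'$ would make $c$ constant from that point on. Thus $\rho=c/c'$ is positive and nondecreasing on $(0,\infty)$, and we set $\rho(0)=\rho(0^+)$. In the setting of Lemma 5.1 we have $(\rho-\rho(t))\,c'D\ge0$ pointwise, so
$$\int cD\ \ge\ \rho(t)\int c'D. \tag{5}$$
Also, the strictly convex function $y^n$ lies above its tangents, and $D$ is continuous and not identically zero. Hence
$$Q(b)-Q(a)=\int(F_a^n-F_b^n)\ >\ n\int F_b^{n-1}D. \tag{6}$$

In both theorems, $b$ will be a winner-take-all contest with prize $K>c_0+\tau$ and entry tax $\tau\ge0$:
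$$W(K,\tau)=(K-\tau,-\tau,\dots,-\tau).$$
For this contest $r_b=0$ and $v_b(y)=Ky^{n-1}-\tau$, so
$$F_b^{n-1}=\min\{(c+\tau)/K,\ 1\}. \tag{7}$$
By (2) and (7), its payout is strictly decreasing in $\tau$, and increases continuously and strictly from 0 to $\infty$ with $K$. For each $\tau$, every positive payout is therefore attained by exactly one $K$.

**Theorem 5.1.** *Suppose $c'/c$ is nonincreasing. Among all nonnegative contests with a given expected payout, the winner-take-all contest $(A,0,\dots,0)$ is the unique maximizer of the expected best quality.*

*Proof.* Let $b=W(A,0)$, and let $a\neq b$ be a nonnegative contest with the same payout. Lemma 5.1 applies, because $r_b=0$ and $a_i-r_a\ge\min\{a_n,c_0\}\ge0$. By (7) and part 2 of the lemma, $F_b^{n-1}D=cD/A$. Now (6), (5) and part 3 give
$$Q(b)-Q(a)\ >\ \frac nA\int cD\ \ge\ \frac{n\rho(t)}A\int c'D\ \ge\ 0. \qquad ∎$$

To tax entry, we charge each entrant $\tau$ and raise the prize so that, as in [6], the expected net payout is unchanged. The tax reduces the amount spent on entry costs, and by (4) the saving is spent on quality.

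**Theorem 5.2.** *Suppose $c'/c$ is nonincreasing and $A>c_0>0$. Let*
$$0<\tau\le\frac{c_0}{\ln(A/c_0)},$$
*and choose $K$ so that $W(K,\tau)$ has the same expected payout as $(A,0,\dots,0)$. Then $W(K,\tau)$ has strictly larger expected best quality.*

*Proof.* Apply Lemma 5.1 with $a=W(A,0)$ and $b=W(K,\tau)$. Equality of the payouts forces $K>A$. Let $\delta=-D(0)$ be the drop in the entry probability. Part 3 says that $\int c'D=c_0\delta\ge0$. As in the previous proof,
$$\frac Kn\big(Q(b)-Q(a)\big)\ >\ \int(c+\tau)D\ \ge\ \rho(t)\,c_0\delta+\tau\int_0^tD. \tag{8}$$

It remains to bound the last integral. On $[0,t)$ we have $0<F_a\le F_b<1$, so $AF_a^{n-1}=c$ and $KF_b^{n-1}=c+\tau$. Differentiating in $q$ gives $AF_a^{n-2}F_a'=KF_b^{n-2}F_b'$. Hence $F_a'\ge F_b'$, and $D\ge D(0)=-\delta$ on this interval. Moreover $c(t)\le A$, so
$$t=\int_0^t\rho\,\frac{c'}c\ \le\ \rho(t)\ln(A/c_0).$$
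The right side of (8) is therefore at least $\rho(t)\,\delta\,\big(c_0-\tau\ln(A/c_0)\big)\ge0$. ∎

This completes the proof of the main theorems. We close with two remarks.

**Large taxes.** Some upper bound on $\tau$ is needed. Take $n=2$ and $c(q)=e^q$, and write $M=K-\tau$. By (7) and (2), the entry probability is $p=(M-1)/K$, the payout is $B=(M^2-1)/K$, and qualities are at most $\ln M$. If $\tau\to\infty$ with $B$ fixed, then $M^2=1+BK\to\infty$, and
$$Q\le2p\ln M=\frac{2B\ln M}{M+1}\to0.$$

**Transfers to a single rank.** The argument also recovers the intermediate result [6, Lemma 5.2], that a small transfer away from the winner does not help in any nonnegative contest $b$. Let the contest $a$ arise by slightly raising one prize $b_k$, $k\ge2$, and resetting the first prize to preserve the payout.

If $k<n$ or $b_n<c_0$, then $r_a=r_b$ and Lemma 5.1 applies. Where $0<F_b<1$, the ratio $c/F_b^{n-1}=v_b(F_b)/F_b^{n-1}$ is nonincreasing, by the expansion used in (3). So $F_b^{n-1}/c'$ is nondecreasing there, as observed in [6]. Using this function in place of $\rho$ in the derivation of (5) gives $\int F_b^{n-1}D\ge0$, and (6) gives $Q(a)<Q(b)$.

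If $k=n$ and $b_n\ge c_0$, everyone enters, so $a_1<b_1$ and $a_i-r_a\le b_i-r_b$ for all $i$. Corollary 3.1 then gives $F_a\ge F_b$ and $Q(a)\le Q(b)$.
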